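# Counting 5-regular planar graphs via nested loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** Regular planar graphs have degree at most 5. Those of degree 3 and 4 have been enumerated, and we solve the remaining case. More generally, we count planar graphs of maximum degree 5 with an independent weight for each degree. The generating function of vertex-rooted connected graphs is algebraic, and is given by an explicit finite system of equations. The same holds for rooted simple maps and rooted 3-connected maps. We introduce a class of weighted maps which is stable under decomposition into 3-connected components, and we show that it is equivalent to an $O(1)$ loop model. The gasket decomposition of this model leads to a functional equation, which we solve by a rational parametrization. We deduce that the numbers of labelled 5-regular planar graphs satisfy a linear recurrence with polynomial coefficients, and we obtain the form of their asymptotics.

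## 1. Introduction

Following Tutte [1], planar maps have been counted under many kinds of constraints. Constraints on vertex degrees are well understood when self-loops and multiple edges are allowed: any finite set of degrees gives an algebraic generating function [2,3]. *Planar graphs*, which here are simple and labelled and carry no embedding, are reached in two steps. One first extracts the 3-connected maps [1,4]. One then rebuilds the graphs from their 3-connected components [5,6]. This is how Giménez and Noy [7] obtained the asymptotic number of planar graphs.

These two theories are hard to combine. Removing a multiple edge, or a piece attached at two vertices, changes the degrees of both vertices in a correlated way, so one leaves the class of maps with vertex weights. Cubic planar graphs were counted by Bodirsky, Kang, Löffler and McDiarmid [8]. The 4-regular case was solved by Noy, Requilé and Rué [9,10], whose work is the closest to ours. By Euler's relation, only degree 5 remains. Such graphs have been generated exhaustively for small sizes [11], but to our knowledge their enumeration has remained open.

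Our purpose is to settle this problem with the *nested loop approach* of Borot, Bouttier and Guitter [12,13]. They cut an $O(n)$ loop configuration along its outermost loops, and obtain an ordinary map whose weights obey a fixed point condition. No loop model is apparent in our problem. We shall see, however, that the correlations between degrees can be carried by a subset of edges, each of which uses at least two units of degree at both ends. When degrees are at most 5, these edges form disjoint paths and loops, and the approach applies.

Let $C(x_1,\dots,x_5)$ be the exponential generating function of connected planar graphs with all degrees in $\{1,\dots,5\}$, with a weight $x_d$ per vertex of degree $d$.

• **The algebraicity theorem:** *The series $\partial C/\partial x_d$ are algebraic over $\mathbb Q(x_1,\dots,x_5)$. So are their analogues for 2-connected and for 3-connected graphs, and so are the generating functions of rooted simple maps and of rooted 3-connected maps with the same weights. The series $e^C$, which counts graphs that need not be connected, is D-finite.*

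Now let $a_n$ be the number of 5-regular planar graphs on the vertex set $\{1,\dots,n\}$.

• **The 5-regular case:** *The sequence $(a_n)$ satisfies a linear recurrence with polynomial coefficients. There are an algebraic number $\gamma>0$, a rational number $\theta>0$ and a constant $c>0$ such that*
$$a_n\sim c\,n^{-2-\theta}\,\gamma^n\,n!\qquad(n\to\infty,\ n\text{ even}).\tag{1.1}$$
*The number of components of a uniform 5-regular planar graph, minus one, converges in law to a Poisson variable.*

The constants $\gamma$ and $\theta$ are determined by our equations, but we have not evaluated them. In particular, we do not prove the expected value $\theta=3/2$.

Several ingredients are classical. The connectivity decompositions are those of [1,4–7], and keeping track of several types of edges in a 3-connected core is an idea used in [9]. The $O(1)$ model is known to lead to a cubic curve [14,15], and open paths are known to create a pole in its potential [16]. What is new here is the reduction of the degree constraints to such a model.

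The plan is as follows. Section 2 introduces *thick maps* (Section 2.1) and reduces to them the enumeration of 3-connected maps (Section 2.2) and of graphs (Section 2.3). In Section 3, we turn thick maps into loop configurations (Section 3.1), perform the gasket decomposition (Section 3.2), and express the series we need through the resolvent (Section 3.3). Section 4 solves the loop model, which completes the proof of the algebraicity theorem. Section 5 is devoted to the asymptotics, and Section 6 contains some concluding remarks.

## 2. Thick maps and their cores

### 2.1. Definitions

All maps are planar and connected. A map is *rooted* if an oriented edge is marked.

We use the standard properties of algebraic power series [17, Sections 2.9 and 8.1]. They converge near the origin. They are stable under ring operations, exact division, differentiation, and substitution of algebraic series without constant term. The solution of a system of algebraic equations with invertible Jacobian at the origin is algebraic.

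A *thick map* is a map in which each half-edge has a *width* in $\{1,\dots,5\}$. Self-loops and multiple edges are allowed. The *load* of a vertex is the sum of the widths of its half-edges. The weight of a thick map is the product of:

- a weight $x_d$ per vertex of load $d$, where $x_d=0$ for $d>5$;
- a weight $w_{ij}=w_{ji}$ per edge whose halves have widths $i$ and $j$.

We write
$$w(y,z)=\sum_{i,j}w_{ij}y^iz^j,\qquad \mathsf X_y[f]=\sum_{d=1}^5x_d\,[y^d]f .$$
Thus $\mathsf X_y$ gives its weight to a vertex whose load is marked by $y$.

Let $\mathcal M$ be the sum, over rooted thick maps, of the weight divided by twice the number of edges. Let $K_{ij}$ count rooted thick maps whose root edge has width $i$ at its origin and $j$ at its end, with the weight of the root edge omitted. Then $K_{ij}=K_{ji}$ and, at fixed $x$,
$$d\mathcal M=\frac12\sum_{i,j}K_{ij}\,dw_{ij}.\tag{2.1}$$

• **The thick map lemma:** *The series $K_{ij}$ are algebraic in the twenty variables $x_d$, $w_{ij}$.*

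This lemma is proved in Sections 3 and 4. In the rest of this section, we deduce the algebraicity theorem from it.

### 2.2. From thick maps to 3-connected maps

A rooted map decomposes uniquely into the non-separable block containing its root edge, and one rooted map in each corner of this block [1]. The inserted maps may be reduced to a vertex. Let $M(y)$ count these inserted thick maps, with the root vertex receiving the weight $y^{\rm load}$. Its coefficient of $y^0$ is $1$.

We assign each corner of the block to the half-edge which precedes it counterclockwise. We then add the load of the inserted root vertex to the width of this half-edge. The effect of the insertions is to replace $w$ by
$$\widehat w(y,z)=w(y,z)M(y)M(z).$$

The root block is a self-loop, a single edge with distinct ends, or the union of the root edge and a *network*. The ends of the root edge are the *poles* of the network. Let $D(y,z)$ count networks with edge weights $\widehat w$, where the poles receive the weights $y^{\rm load}$ and $z^{\rm load}$. This series is symmetric and divisible by $yz$. The three cases give
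$$K_{ij}=\mathsf X_y\big[y^{i+j}M(y)^2\big]+\mathsf X_y\mathsf X_z\big[y^iz^jM(y)M(z)\,(1+D(y,z))\big].\tag{2.2}$$

The matrix $(x_{i+k})_{1\le i\le5,\,0\le k\le4}$ vanishes below its antidiagonal, whose entries equal $x_5$. It is therefore invertible over $\mathbb Q(x)$. For $j=5$, equation (2.2) reads $K_{i5}=x_5\mathsf X_y[y^iM(y)]$, which determines $M$ modulo $y^5$. The full equation then determines $D$ modulo $(y^5,z^5)$. By the thick map lemma, the coefficients of these truncations are algebraic.

From now on, all series of networks are taken modulo $(y^5,z^5)$. Parallel composition of networks corresponds to the product. Series composition corresponds to
$$(f\circ g)(y,z)=\mathsf X_u\big[f(y,u)\,g(u,z)\big].$$
This is compatible with the truncation, because both factors are divisible by $u$.

We next define the series of cores $T[x,D](y,z)$. It is a sum over rooted 3-connected maps from which the root edge is deleted. The remaining half-edges receive widths in $\{1,\dots,4\}$, and the edges receive the weights $D_{ij}$. The poles receive $y^{\rm load}$ and $z^{\rm load}$, and the other vertices receive $x_{\rm load}$. Larger widths would not contribute, since every vertex keeps at least two half-edges.

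A network is of exactly one of four kinds [1,4]:

- a single edge;
- a series composition of at least two non-series networks;
- a parallel composition of at least two non-parallel networks;
- a *polyhedral* network, that is, a core whose edges are replaced by networks.

Write $D_s$ and $D_p$ for the series of the second and third kinds. We have
$$D=\widehat w+D_s+D_p+T[x,D],\qquad D_s=(D-D_s)\circ D,\qquad D_p=(D-D_p)D.$$
The equation for $D_s$ is linear, so $D_s$ is rational in the $x_d$ and the $D_{ij}$. Eliminating $D_p$, we obtain
$$T[x,D]=\frac{D}{1+D}-D_s-w(y,z)M(y)M(z).\tag{2.3}$$

Now set $w_{i5}=0$ for all $i$. For $i,j\le4$, the series $D_{ij}$ equals $w_{ij}$ plus terms of degree at least two in $w$. Hence the change of variables from $(w_{ij})_{i,j\le4}$ to $(D_{ij})_{i,j\le4}$ is invertible, with algebraic inverse. By (2.3), *the coefficients of $T[x,D]$ are algebraic in the independent variables $x_d$ and $D_{ij}$.*

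There are finitely many 3-connected maps with a given number of vertices, so these coefficients lie in $\mathbb Q[D][[x]]$. The shift $D_{11}\mapsto1+D_{11}$ is an automorphism of this ring which preserves $\mathbb Q[D,x]$. Thus $T$ remains algebraic when expanded around $D=yz$.

In particular, the generating function $\mathsf X_y\mathsf X_z\big[yz\,T[x,yz]\big]$ of rooted 3-connected maps is algebraic. By Whitney's theorem, a 3-connected planar graph has exactly two embeddings. The analogue of $\partial C/\partial x_d$ for 3-connected graphs is therefore $\frac1{2d}[y^d]\,\mathsf X_z\big[yz\,T[x,yz]\big]$, which is also algebraic.

### 2.3. From 3-connected maps to graphs

We now follow the decomposition of planar graphs [5–7], keeping track of the degrees of roots and poles. Roots and poles carry no label and no weight $x_d$.

Let $\Gamma(y)$ count connected graphs with a root vertex, whose degree is marked by $y$. Let $B(y)=\sum_dB_dy^d$ count those in which the root lies in exactly one block. Both series are taken modulo $y^6$. Then
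$$\Gamma=e^{B},\qquad \frac{\partial C}{\partial x_d}=[y^d]\Gamma,\qquad \widehat x_d=\mathsf X_y\big[y^d\,\Gamma(y)\big].\tag{2.4}$$
Here $\widehat x_d$ is the weight of a non-root vertex having degree $d$ within a block, together with everything attached to it. We write $\widehat{\mathsf X}$ and $\widehat\circ$ for the operations $\mathsf X$ and $\circ$ with $x$ replaced by $\widehat x$.

A *graph network* is a simple graph with two poles which becomes 2-connected and planar when an edge is added between the poles. The single edge is included. Let $N$, $\Sigma$ and $H$ count all graph networks, the series ones and the polyhedral ones, with vertex weights $\widehat x$. We have
$$\begin{aligned}
N&=(1+yz)\,e^{\Sigma+H}-1,&\qquad \Sigma&=(N-\Sigma)\,\widehat\circ\,N,\\
H&=\tfrac12\,T[\widehat x,N],& yB'(y)&=\widehat{\mathsf X}_z\big[yz\,e^{\Sigma+H}\big].
\end{aligned}\tag{2.5}$$

The first equation says that a network is a non-empty set of series networks, polyhedral networks and at most one edge, put in parallel. The second isolates the first component of a series network. The factor $1/2$ in the third comes from Whitney's theorem. In the last, we mark an edge at the root and delete it. What remains of the block is a possibly empty set of series and polyhedral networks in parallel.

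Because of the truncations, all the exponentials in (2.4) and (2.5) are polynomials. The last equation gives $B_d$ after a division by $d$. Let $Y$ be the finite vector formed by the $B_d$ and by the $\Sigma_{ij}$ and $H_{ij}$ with $i\le j$. The equations take the form
$$Y=\Phi(x,Y),\qquad \Phi(0,Y)=0,\tag{2.6}$$
where $\Phi$ is an algebraic power series with non-negative coefficients. Hence $Y$ is algebraic, and so are the $\partial C/\partial x_d$.

All derivatives of $e^C$ lie in $L\cdot e^C$, where $L$ is the finite extension of $\mathbb Q(x)$ generated by the $\partial C/\partial x_d$. Thus $e^C$ is D-finite. For 2-connected graphs, we solve (2.5) with $\widehat x=x$.

Simple maps are treated in the same way, except that parallel components are ordered. We reuse the letters $M,\widehat w,N,\Sigma,H$ for their analogues in simple maps, with $M$ now taken modulo $y^6$. The system is
$$\begin{gathered}
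\widehat w=yz\,M(y)M(z),\qquad M=1+\mathsf X_z\Big[\frac{\widehat w}{1-\Sigma-H}\Big],\\
1+N=\frac1{1-\Sigma-H}+\frac{\widehat w}{(1-\Sigma-H)^2},\qquad \Sigma=(N-\Sigma)\circ N,\qquad H=T[x,N].
\end{gathered}$$
It has the form (2.6) in the coefficients of $M-1$, $\Sigma$ and $H$. The generating function $\mathsf X_y[M]$ of rooted simple maps is therefore algebraic. The algebraicity theorem is now reduced to the thick map lemma.

## 3. The nested loop approach

### 3.1. Black and red edges

If the matrix $w$ had rank one, the edge weights could be absorbed into the vertices, and we would be counting ordinary maps. We therefore split off a matrix of rank one:
$$w_{ij}=\alpha_i\alpha_j+b_{ij},\qquad b_{ij}=b_{ji},\qquad b_{1j}=0 .\tag{3.1}$$
The five $\alpha_i$ and the ten remaining $b_{ij}$ are our new variables.

Expanding (3.1) amounts to colouring each edge *black*, with weight $\alpha_i\alpha_j$, or *red*, with weight $b_{ij}$. We sum over the widths of the black half-edges. Each of them then contributes a factor $\alpha(y)=\sum_i\alpha_iy^i$ at its vertex.

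A red half-edge has width at least 2, and loads are at most 5. This has two consequences.

- A vertex has at most two red half-edges. The components of the red subgraph are thus isolated vertices, paths and cycles.
- A vertex with two red half-edges has at most one black half-edge. If it has one, the widths are $2,2,1$, and the vertex contributes $\alpha_1x_5$. We call such a vertex *trivalent*.

We first erase the vertices with two red half-edges and no black one. With the matrix $\mathsf m=(x_{i+j})_{2\le i,j\le5}$, a chain of red edges through such vertices has weight
$$\beta=b+b\,\mathsf m\,b+\dots=(1-b\,\mathsf m)^{-1}b.$$
Each trivalent vertex on a red cycle, together with the chain which follows it, then has weight
$$h=\alpha_1x_5\,\beta_{22}.\tag{3.2}$$

Next consider the other red components, and let $\xi$ mark their black half-edges. An end of a red path, at which the red half-edge has width $i\geq2$, contributes
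$$v_i(\xi)=\mathsf X_y\Big[\frac{y^i}{1-\xi\alpha(y)}\Big].$$
An oriented path with no trivalent vertex contributes $v^{\rm T}\beta v$. With $r\ge1$ trivalent vertices, it contributes $(\beta v)_2^2\,(2\alpha_1x_5\xi)^r\beta_{22}^{\,r-1}$, since each black half-edge may lie on either side. We set
$$\Theta(\xi)=\mathsf X_y\Big[\log\frac1{1-\xi\alpha(y)}\Big]+\frac12\,v^{\rm T}\beta v+\frac{\alpha_1x_5\,\xi\,(\beta v)_2^2}{1-2h\xi},\qquad \Theta'(\xi)=\sum_{k\ge1}g_k^{(0)}\xi^{k-1}.\tag{3.3}$$
Then $g^{(0)}_k$ is the total weight of the isolated vertices and unoriented red paths carrying $k$ black half-edges, one of which is marked.

We finally contract each red path to a single vertex. This preserves the black edges and the cyclic order of their halves. If the thick map has at least one black edge, the result is a *loop configuration*. By this we mean a map whose vertices are of two kinds:

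- ordinary vertices, with $k\ge1$ black half-edges, no red one, and weight $g_k^{(0)}$;
- trivalent vertices, with weight $h$.

Conversely, root a loop configuration on a black edge. This selects a half-edge at each vertex by some canonical rule. We recover the coloured thick maps bijectively by expanding the ordinary vertices and the red edges independently. The weights therefore match.

On the dual map, the red cycles are self- and mutually-avoiding loops which visit triangles only. This is the triangular model of [13, Section 2.2], with loop weight $n=1$. The unvisited faces have unbounded degrees. However, each $v_i$ has degree at most 3, so that
$$\Theta(\xi)=\frac{p_0+p_1\xi+\dots+p_7\xi^7}{1-2h\xi}.\tag{3.4}$$
Here $h$ and the $p_j$ are rational power series in $x,\alpha,b$ without constant term.

### 3.2. The gasket decomposition

Let $F_k$ count loop configurations rooted at an ordinary vertex of degree $k$, whose weight is omitted. We set $F_0=1$.

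We apply the gasket decomposition of [13], in its dual form. Consider an outermost red cycle, as seen from the root. Suppose it has $k\ge1$ black half-edges pointing outwards, one of them marked, and $l\ge0$ pointing inwards. These half-edges can be arranged in $\binom{k+l-1}{l}$ ways. The interior of the cycle is counted by $F_l$, as one sees by contracting the cycle and its exterior to a vertex.

Contracting instead each outermost cycle with its interior leaves a map without red edges, the *gasket*. Its vertices of degree $k$ have weight
$$g_k=g_k^{(0)}+\sum_{l\ge0}\binom{k+l-1}{l}h^{k+l}F_l .\tag{3.5}$$
Hence $F_k$ also counts ordinary maps with root degree $k$ and vertex weights $g_1,g_2,\dots$ It therefore satisfies Tutte's equation [18], obtained by contracting the root edge:
$$F_{m+1}=\sum_{k+l=m-1}F_kF_l+\sum_{k\ge1}g_kF_{m+k-1},\qquad m\ge0.\tag{3.6}$$

Let us regard $h,p_0,\dots,p_7$ as independent variables. Each $g_k$ has no constant term, and its order tends to infinity with $k$. Equations (3.5) and (3.6) express the terms of order $n$ of $F_{m+1}$ through those of $F_0,\dots,F_{m-1}$ and through terms of lower order. They thus have a unique solution in power series with $F_0=1$.

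We introduce the resolvent and the potential,
$$W(\xi)=\sum_{k\ge0}\frac{F_k}{\xi^{k+1}},\qquad V_0'(\xi)=\xi-\Theta'(\xi).$$
The fixed point condition (3.5) then reads
$$\xi-\sum_{k\ge1}g_k\xi^{k-1}=V_0'(\xi)-W(h^{-1}-\xi).\tag{3.7}$$
Note that the pole $1/(2h)$ of $V_0'$ is the fixed point of the involution $\xi\mapsto h^{-1}-\xi$.

### 3.3. Back to thick maps

Let $\mathcal F$ be the sum, over loop configurations rooted on a black edge, of the weight divided by twice the number of black edges. A coloured thick map without black edges is a red path or a red cycle. Hence
$$\mathcal M=\Theta(0)-\tfrac12\log\det(1-b\,\mathsf m)+\mathcal F .$$

Marking an ordinary vertex gives $\partial\mathcal F/\partial g_k^{(0)}=F_k/k$. Configurations rooted on a black edge are counted by $F_2-1$, as one sees by inserting a vertex of degree 2 in the root edge. The origin of this edge is ordinary or trivalent, so that
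$$F_2-1=\sum_{k\ge1}g_k^{(0)}F_k+h\,\frac{\partial\mathcal F}{\partial h}.$$
In this last derivative the $g_k^{(0)}$ are held fixed. With the notation $\langle f\rangle=\sum_{k\geq0}F_k[\xi^k]f$, we obtain
$$d\mathcal M=\langle d\Theta\rangle-\tfrac12\,d\log\det(1-b\,\mathsf m)+\big(F_2-1-\langle\xi\Theta'\rangle\big)\frac{dh}h ,\tag{3.8}$$
where $d$ acts on $\alpha$ and $b$.

We show in Section 4 that $W$ is algebraic in $1/\xi,h,p_0,\dots,p_7$. Let us check that this implies the thick map lemma.

By (3.4), the brackets in (3.8) are finite combinations, with rational coefficients in $x,\alpha,b$, of the series
$$\Big\langle\frac{\xi^j}{(1-2h\xi)^2}\Big\rangle=\sum_{k\ge0}(k+1)(2h)^kF_{j+k}.$$
These are obtained from $W$ by removing its first terms, dividing by a power of $1/\xi$, differentiating, and substituting $1/\xi=2h$. They are therefore algebraic, and so are the derivatives of $\mathcal M$ with respect to $\alpha$ and $b$.

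By (2.1), the $b$-derivatives give $K_{ij}$ for $i,j\ge2$. The relations $\partial\mathcal M/\partial\alpha_i=\sum_jK_{ij}\alpha_j$ then give $K_{i1}$ for $i\ge2$, and finally $K_{11}$. Thus the $K_{ij}$ become algebraic over $\mathbb Q(x,\alpha,b)$ after the substitution (3.1).

This field is a quadratic extension of $\mathbb Q(x,w)$, generated by $\alpha_1=\sqrt{w_{11}}$. Moreover, the substitution is injective on power series. Indeed, it is injective on polynomials, and it is homogeneous if each $\alpha_i$ is given degree $1/2$. Hence the $K_{ij}$ are algebraic over $\mathbb Q(x,w)$, as required.

## 4. The $O(1)$ loop model with a rational potential: solution

### 4.1. Rational parametrization

For small non-negative weights, the resolvent has one cut, on which it satisfies [13, Section 2.4]
$$W(\xi+{\rm i}0)+W(\xi-{\rm i}0)+W(h^{-1}-\xi)=V_0'(\xi).\tag{4.1}$$
This suggests gluing three sheets along the cut and its mirror image, which produces a sphere. We use (4.1) only as a guide. We shall write down a function on this sphere and verify (3.5) and (3.6) directly.

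Take complex parameters $h,p_0,\dots,p_7$ close to $0$, and $(R,S)$ close to $(1,0)$. We set
$$q=\frac{hR}{1-2hS},\qquad \xi(u)=\frac1u+S+Ru-\frac q{1-qu}.\tag{4.2}$$
For $h\ne0$, this is a rational function of degree 3, and
$$\xi(u)-\frac1{2h}=(1-2qu)\Big(\frac1{u(1-qu)}-\frac R{2q}\Big).$$
With $\bar u=1/q-u$, it follows that
$$\xi(\bar u)=h^{-1}-\xi(u).\tag{4.3}$$
The preimages of $\infty$ are $0$, $\infty$ and $1/q$. The preimages of $1/(2h)$ are $u_0$, $1/(2q)$ and $\bar u_0$, where $u_0$ is the small root of $u_0(1-qu_0)=2q/R$.

On the annulus $1/4\le|u|\le4$, the function $\xi(u)$ is close to $u+1/u$. We expand there
$$V_0'(\xi(u))=\sum_{j\in\mathbb Z}c_ju^j,\qquad\text{and set}\qquad \Pi(s)=\sum_{j\ge1}c_{-j}s^j .$$
By Cauchy's formula, the $c_j$ and $\Pi$ are analytic in all the parameters, including at $h=0$.

The only poles of $V_0'(\xi(u))$ in the disc $|u|\leq4$ are $0$ and $u_0$, and $\Pi(1/u)$ is the sum of its polar parts at these points. For $h\neq0$, the $c_j$ and $\Pi(s)$ are thus rational in $s$, $u_0$ and the parameters. In particular they are algebraic.

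We define
$$\omega(u)=V_0'(\xi(u))-\Pi(1/u)-\Pi(1/\bar u)=\sum_{j\ge0}c_ju^j-\Pi\Big(\frac q{1-qu}\Big),\tag{4.4}$$
which is holomorphic for $|u|\le4$. The condition $\omega(u)=u+O(u^2)$ amounts to
$$c_0=\Pi(q),\qquad c_1=1+q^2\,\Pi'(q).\tag{4.5}$$
When $h$ and all the $p_j$ vanish, these equations read $S=0$ and $R=1$. By the implicit function theorem, they define $R$ and $S$ as algebraic power series in $h,p_0,\dots,p_7$.

• **The parametrization lemma:** *With $R$ and $S$ given by (4.5), the resolvent satisfies $W(\xi(u))=\omega(u)$ near $u=0$.*

Since $1/\xi(u)=u+O(u^2)$ is invertible, the lemma shows that $W$ is algebraic. This is the statement used in Section 3.3.

### 4.2. Verification

For $|\xi|>3$, Rouché's theorem shows that $\xi$ has a unique preimage $u$ in the disc $|u|<1/2$. We define $\widetilde W(\xi)=\omega(u)$. Then $\widetilde W=\sum_k\widetilde F_k\xi^{-k-1}$, where $\widetilde F_0=1$ and the $\widetilde F_k$ are analytic in the parameters. We must show that they satisfy (3.5) and (3.6). By continuity, we may assume $h\neq0$.

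Let $u_1,u_2,u_3$ be the three preimages of a point $\xi$. We claim that
$$\sum_{i=1}^3\Pi(1/u_i)=V_0'(\xi),\qquad \sum_{i=1}^3\Pi(1/\bar u_i)=V_0'(h^{-1}-\xi).\tag{4.6}$$

In the first identity, the difference of the two sides is rational in $\xi$. Its only possible poles are $\infty$ and $1/(2h)$. Near each of these points, exactly one preimage approaches a pole of $\Pi(1/u)$, namely $0$ or $u_0$. There $\Pi(1/u)-V_0'(\xi(u))$ is holomorphic. The difference is thus bounded, hence constant. Its value at infinity is $-c_0+\Pi(0)+\Pi(q)$, which vanishes by (4.5). The second identity follows from the first and (4.3).

Now let $1/2\le|u|\le2$ and $\xi=\xi(u)$. The other preimages $u'$ of $\xi$ solve
$$R-\frac1{uu'}-\frac{q^2}{(1-qu)(1-qu')}=0 .$$
One solution, $\sigma(u)$, is close to $1/u$ and holomorphic in $u$. The equation is symmetric, so $\sigma$ is an involution near the unit circle.

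Let $u_3$ be the third preimage. The point $h^{-1}-\xi$ is large, so it has a preimage in the disc $|u|<1/2$. By (4.3), its preimages are $\bar u$, $\overline{\sigma(u)}$ and $\bar u_3$, and the first two are large. Hence $\widetilde W(h^{-1}-\xi)=\omega(\bar u_3)$. Adding (4.4) at the points $u$, $\sigma(u)$ and $\bar u_3$, and using (4.6), we find
$$\omega(u)+\omega(\sigma(u))+\widetilde W(h^{-1}-\xi)=V_0'(\xi).\tag{4.7}$$
This is the parametric form of (4.1).

Set $\widetilde V'(\xi)=V_0'(\xi)-\widetilde W(h^{-1}-\xi)$, which is holomorphic for $|\xi|<5$. For $m\geq0$, consider the integral
$$I_m=\oint\xi^m\,\widetilde W(\xi)\,\big(\widetilde V'(\xi)-\widetilde W(\xi)\big)\,d\xi$$
along the image of the circle $|u|=1/4$. This curve lies in $3<|\xi|<5$ and winds once around the origin. In the variable $u$, the integrand is holomorphic for $1/4\le|u|\le1$. Moving the contour and using (4.7), we get
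$$I_m=\oint_{|u|=1}\xi(u)^m\,\omega(u)\,\omega(\sigma(u))\,d\xi(u).$$
This differential form is invariant under $\sigma$, while $\sigma$ sends the unit circle to a nearby curve with the opposite orientation. Thus $I_m=-I_m$, and $I_m=0$.

Write $\widetilde V'(\xi)=\xi-\sum_k\widetilde g_k\xi^{k-1}$. As in (3.7), the $\widetilde g_k$ are given by (3.5) with $\widetilde F$ in place of $F$. Taking the coefficient of $1/\xi$ in the integrand of $I_m$ gives
$$\widetilde F_{m+1}-\sum_{k\geq1}\widetilde g_k\widetilde F_{m+k-1}-\sum_{k+l=m-1}\widetilde F_k\widetilde F_l=0,$$
which is (3.6). All sums converge uniformly for small parameters, so these identities hold between Taylor series. By the uniqueness noted in Section 3.2, we have $\widetilde F_k=F_k$.

This proves the parametrization lemma, hence the thick map lemma and the algebraicity theorem.

### 4.3. Summary and examples

The complete solution is a chain of finitely many algebraic equations.

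1. Equations (3.1)–(3.3) give $h$ and $\Theta$ in terms of $x$ and $w$.
2. Equations (4.2), (4.4) and (4.5) give the resolvent.
3. Equations (3.8) and (2.1) give the $K_{ij}$.
4. Equations (2.2) and (2.3) give the series of cores $T$.
5. Equations (2.4) and (2.5) give the generating function of graphs.

As a check of the second step, take $\Theta=0$. Then $\Pi(s)=s$, and (4.5) gives $S=2q$ and $R=1+2q^2$. Hence $h=q/(1+6q^2)$, and $q$ is singular at $h^2=1/24$. This is the known critical point of the fully packed $O(1)$ model [14,19].

The role of the loops is easiest to see for 3-connected 5-regular maps, which correspond to $D=yz$ with only $x_5$ non-zero. At leading order, (2.3) gives $\widehat w=yz/(1+yz)$. Thus $b_{22}=-1$ and $h=-x_5$ at this order. The red edges have a negative weight, and perform an inclusion–exclusion over double edges.

## 5. Analytic properties in the 5-regular case

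We now set $x_5=x$ and $x_1=\dots=x_4=0$, so that $e^{C(x)}=\sum_na_nx^n/n!$. The series $C'(x)$ is algebraic, so $e^{C(x)}$ is D-finite. This gives the recurrence for $a_n$. To prove (1.1), we must locate the dominant singularities of $C$.

We need a few small graphs. Take two copies of the icosahedron with one edge deleted, and join a new vertex to the four vertices of degree 4. This gives a planar graph with 25 vertices, all of degree 5 except one of degree 4. It shows that the series
$$Q=B_1=x\,[y^4]e^{B}$$
is not zero. Joining two copies of this graph by an edge gives a connected 5-regular planar graph with 50 vertices.

### 5.1. Convergence on the critical circle

Let $\rho>0$ be the radius of convergence of $Q$, and write $\succeq$ for coefficientwise comparison. From (2.4) and (2.5) we have
$$\widehat x_d\succeq\frac{x\,Q^{5-d}}{(5-d)!}\quad(d\le5),\qquad Q\succeq\frac{x\,B_d\,Q^{4-d}}{24}\quad(d\le4),\qquad 2B_2\succeq\widehat x_2\,\Sigma_{11}.$$
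Placing a network in series between two edges gives also
$$\Sigma_{11}\succeq\widehat x_{i+1}\,(\Sigma_{ij}+H_{ij})\,\widehat x_{j+1}.$$
Therefore each component of $Y$ other than $B_5$, multiplied by a suitable monomial with positive coefficient, is dominated by $Q$. The series $B_5$ is a polynomial in $x$ and the other components.

Taking $d=1$ gives $Q(x)^3\le24/x$ for $0<x<\rho$. Hence $\rho$ and $Q(\rho)$ are finite, and $Y$ converges absolutely on the closed disc of radius $\rho$. Finally, $C'=[y^5]e^B$ is a polynomial in $Y$, and $C'\succeq Q^5/120$. Thus $C'$ has radius of convergence exactly $\rho$, and $C'(\rho)$ is finite.

### 5.2. Dominant singularities

We discard the components of $Y$ which vanish identically. Fix $x_*$ with $|x_*|=\rho$ and $x_*\ne\pm\rho$. We show that $Y$ is analytic at $x_*$.

Take a graph counted by a component of $Y$, and one of its edges $e$. Take also a connected 5-regular planar graph with 12 or 50 vertices, and an edge $e'$ of it which is not a bridge. Delete $e$ and $e'$, and match the ends of $e$ to those of $e'$ by two new edges. This preserves planarity, simplicity and all degrees. It replaces $e$ by a series network, possibly with pieces attached at inner vertices, so the new graph is counted by the same component.

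Thus a component which contains the monomial $x^n$ also contains $x^{n+12}$ and $x^{n+50}$. Since $\gcd(12,50)=2$, we have $|Y(x_*)|<Y(\rho)$ componentwise. Choose $r<\rho$ such that $|Y(x_*)|<Y(r)$.

We first check that $\Phi$ is analytic at $(x_*,Y(x_*))$. Its only non-polynomial part is $T[\widehat x,N]$, which converges at $(\rho,Y(\rho))$. Each non-zero $N_{ij}$ is a non-constant series in $x$. This includes $N_{11}=1+\Sigma_{11}$. So there is $\tau<1$ with $N_{ij}(r)\le\tau N_{ij}(\rho)$ for all $i,j$.

In the system (2.6), $N$ depends only on $Y$, and $\widehat x$ is proportional to $x$ at fixed $Y$. A core has more weighted edges than weighted vertices. It follows that $\Phi$ converges at $(\rho/\tau,Y(r))$. The corresponding open polydisc contains $(x_*,Y(x_*))$.

Next let $J=\partial_Y\Phi(\rho,Y(r))$ and $\delta=Y(\rho)-Y(r)>0$. Each component of $\Phi$ is divisible by $x$ and has non-negative coefficients. Hence, componentwise,
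$$\delta=\Phi(\rho,Y(\rho))-\Phi(r,Y(r))>\Phi(\rho,Y(\rho))-\Phi(\rho,Y(r))\ge J\delta .$$
The spectral radius of $J$ is therefore smaller than 1. The same holds for $\partial_Y\Phi(x_*,Y(x_*))$, whose entries are dominated in modulus by those of $J$. By the implicit function theorem and the continuity of $Y$ on the closed disc, $Y$ extends analytically to $x_*$.

### 5.3. Asymptotics

The series $C$ is even. By Section 5.2 and Pringsheim's theorem, its dominant singularities are exactly $\pm\rho$. Since $C'$ is algebraic over $\mathbb Q(x)$, the number $\gamma=1/\rho$ is algebraic.

As $C'(\rho)$ is finite, the Puiseux expansion of $C'$ at $\rho$ has no negative exponent. Let $\theta>0$ be its smallest non-integer exponent. The first singular term of $C$ is then $\kappa(1-x/\rho)^{1+\theta}$ with $\kappa\ne0$. With $\lambda=C(\rho)$, the first singular terms of $e^C$ and $C^k/k!$ are this one multiplied by $e^\lambda$ and by $\lambda^{k-1}/(k-1)!$ respectively.

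Singularity analysis at the two points $\pm\rho$ [20, Theorem VI.5] gives, for even $n$,
$$\frac{a_n}{n!}\sim\frac{2\kappa\,e^{\lambda}}{\Gamma(-1-\theta)}\,n^{-2-\theta}\gamma^n,\qquad \frac{[x^n]\,C^k/k!}{[x^n]\,e^C}\longrightarrow e^{-\lambda}\frac{\lambda^{k-1}}{(k-1)!},$$
where $\Gamma$ now denotes Euler's function. The first formula is (1.1). The second is the Poisson law for the number of components.

## 6. Conclusion and discussion

We have shown that planar graphs of maximum degree 5 are governed by an $O(1)$ loop model, and we have solved this model through its gasket. Together with [8,9], this gives the generating function of regular planar graphs of every possible degree.

The method also explains why degree 5 differs from the earlier cases. The weight $h$ in (3.2) is proportional to $x_5$. For degrees at most 4, no red cycle carries a black half-edge, and thick maps reduce to ordinary maps with vertex weights.

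Two questions are left open. The first is the evaluation of $\gamma$ and $\theta$. It requires following the solution of our system along the positive axis, or eliminating variables as was done in [10] for degree 4. We expect $\theta=3/2$, which would give the factor $n^{-7/2}$ found for planar graphs in [7,8,10].

The second concerns planar graphs with a larger bound on the degrees. The reduction to thick maps of Section 2 extends to any bound. From degree 6 onwards, however, three red edges may meet at a vertex. The red subgraph then no longer consists of paths and loops, and Section 3 does not apply.
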